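\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\bR}{\bar{\mathcal{R}}}
\newcommand{\tR}{\tilde{\mathcal{R}}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\tC}{\tilde{\mathcal{C}}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pb}[1]{\left\{#1\right\}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}

\title{Hamiltonian Classification of Ghost-Free Multimetric Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the constraints of $n$ Einstein--Hilbert metrics in $D\geq3$
dimensions coupled by a general covariant potential. The potential is
assumed only to be analytic near a proportional configuration at which
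exactly one graviton is massless. We prove that the primary and secondary
constraints which remove the Boulware--Deser ghosts exist if and only if
the potential is a tree of Hassan--Rosen links and Hassan--Schmidt-May
determinant vertices. For all these theories we complete the Dirac
algorithm without any ansatz on the fields. In four dimensions this gives
$2+5(n-1)$ degrees of freedom. The constraints of a determinant vertex turn
out to be differences of the commuting densities of Brown and Kucha\v{r}.

\medskip\noindent\textsc{Keywords:} Massive Gravity, Multimetric Gravity,
Hamiltonian Formalism.
\end{abstract}

\section{Introduction}

A potential that couples two metrics gives mass to one of the two gravitons
\cite{ISS}. In general it also releases a scalar ghost \cite{BD}. The square
root potentials of massive gravity \cite{dRG,dRGT} avoid this mode, and
Hassan and Rosen extended them to two dynamical metrics \cite{HR,HR2}.

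The Hamiltonian formalism for a general bimetric potential was developed by
Kluso\v{n} \cite{Kluson} and by Soloviev and Tchichikina \cite{ST1,ST2}.
Kluso\v{n} identified the four generators of diagonal diffeomorphisms. He
showed that the ghost is present unless a certain Hessian of the potential
is degenerate. He also argued that the degenerate case should not occur,
because it needs an unlikely cancellation of derivatives of the delta
function. That cancellation does take place \cite{ST2,HL}; see
\cite{CCNP,CNP} for the corresponding analysis of massive gravity. The
Hassan--Rosen theory has seven degrees of freedom, and the uniqueness of
its potential goes back to the construction in \cite{dRG,dRGT}.

Much less is established for more than two metrics. Hinterbichler and Rosen
proposed general wedge products of vielbeins \cite{HiR}, but these
generically contain ghosts \cite{dRT}. Pairwise Hassan--Rosen couplings are
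consistent on a tree and inconsistent on a cycle \cite{NS,SNF,MS}, and a
first order analysis in three dimensions also singled out pairwise trees
\cite{ABM}. Hassan and Schmidt-May later found a candidate that is not
pairwise, the determinant of a sum of vielbeins \cite{HSM}.

The strongest results known to us are due to Flinckman and Hassan. In
\cite{FH1} they derived the full set of constraints of the determinant
theory under the restriction that all vielbeins have equal boosts. In
\cite{FH2} they formulated a necessary condition for the absence of ghosts
within the Hinterbichler--Rosen class. They showed that the determinant is
the only irreducible interaction of more than two fields that obeys it, and
that trees of determinant and bimetric couplings obey it too. These works
leave two questions open. Are the determinant theory and its trees free of
ghosts for unrestricted boosts? Are there ghost-free potentials outside the
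Hinterbichler--Rosen class?\footnote{A companion paper on the second
question is announced in \cite{FH2}. To our knowledge it has not appeared.}

Our aim is to answer both questions by extending the general potential
approach of \cite{Kluson} to $n\geq2$ metrics in $D\geq3$ dimensions. We use
the usual criterion, reviewed in \cite{FH1}. A theory is called
\emph{ghost-free} if, after the relative shifts are eliminated, both the
lapse equations and the conditions for their preservation in time restrict
the canonical variables independently of the lapses. These are conditions
(A) and (B) below. We prove the following.

\begin{quote}\itshape
Let the potential be covariant and analytic near a proportional
configuration at which the graviton mass matrix has rank $n-1$. Then the
theory is ghost-free near this configuration if and only if the potential
is a tree of Hassan--Rosen links and determinant vertices, plus
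cosmological terms. For every such theory the Dirac algorithm ends with $D$
first class and $2(n-1)$ second class constraints, for all data near any
proportional Minkowski or (anti-)de Sitter vacuum that has no partially
massless graviton.
\end{quote}

Neither a vielbein form nor parity invariance is assumed for the potential.
The statement is exact in the fields and holds on an open set of them.

The paper is arranged in the following way. Section \ref{s2} gives the
Hamiltonian for a general potential, and section \ref{s3} computes the
brackets of the constraints. Section \ref{s4} treats their time evolution
and counts the degrees of freedom. In section \ref{s5} we show that tree
potentials are ghost-free, and in section \ref{s6} that no others are.
Section \ref{s7} summarizes the results and their limits.

\section{Hamiltonian Formulation of Multigravity with General Potential}
\label{s2}

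We put $D=d+1$ and start from the action
\begin{equation}
\mathcal S=\int d^Dx\Big[\sum_{I=1}^n m_I^2\sqrt{-g_I}\,R(g_I)
-U(g_1,\dots,g_n)\Big],\qquad m_I^2>0 .
\end{equation}
Cosmological terms are included in $U$. Sums over the labels $I,J,K$ are
always written out. The potential is real analytic near a point
$g_I=c_I^2\eta$, and for matrices $A$ near the identity it obeys
\begin{equation}\label{cov}
U(A^Tg_1A,\dots,A^Tg_nA)=\det A\;U(g_1,\dots,g_n).
\end{equation}
By rescaling the metrics we set $c_I=1$. We call this configuration the base
point; it need not solve the field equations. Throughout, the metrics at
each point lie in a small neighbourhood of the base point in a suitable
frame.

We decompose each metric into a lapse $N_I$, a shift $N_I^i$ and a spatial
metric $\gamma^I_{ij}$ \cite{ADM}. By (\ref{cov}), $U$ is a spatial scalar
density, it is homogeneous of degree one in the lapses and shifts, and it is
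unchanged when one vector is added to all shifts. The remaining
transformations $x^0\to x^0+\epsilon_ix^i$ act on each metric by
\[
\delta N=-NN^i\epsilon_i,\qquad
\delta N^i=-(N^2\gamma^{ij}+N^iN^j)\epsilon_j,\qquad
\delta\gamma_{ij}=N_i\epsilon_j+N_j\epsilon_i .
\]
They give the identity
\begin{equation}\label{ward}
\sum_J\Big[N_JN_J^i\frac{\partial U}{\partial N_J}
+(N_J^2\gamma_J^{ij}+N_J^iN_J^j)\frac{\partial U}{\partial N_J^j}
-2\frac{\partial U}{\partial\gamma^J_{ij}}\gamma^J_{jk}N_J^k\Big]=0 .
\end{equation}

Let $h_I=g_I-\eta$. By Lorentz invariance, the terms of $U$ up to second
order are combinations of
\begin{equation}\label{quad}
1,\qquad \tr h_I,\qquad \tr h_I\tr h_J,\qquad \tr(h_Ih_J),
\end{equation}
with indices contracted by $\eta$. At the base point we therefore have
\begin{equation}
\frac{\partial^2U}{\partial N_I^i\partial N_J^j}=-S_{IJ}\delta_{ij},
\qquad S\one=0,\qquad \one=(1,\dots,1)^T .
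\end{equation}
We will see that $\mathcal M_{IJ}=S_{IJ}/m_I^2$ is the graviton mass matrix.
Our only further assumption is
\begin{equation}\label{nondeg}
\rank S=n-1 .
\end{equation}
Equivalently, the matrix $\hat S$ obtained by deleting the last row and
column of $S$ is invertible.

We choose $g_n$ as the reference metric and write $N_J^i=N_n^i+s_J^i$, with
$s_n^i=0$. Up to boundary terms the Hamiltonian is
\begin{equation}
H=\int d^dx\Big[\sum_IN_I\mR_0^I+N_n^i\bR_i
+\sum_{J<n}s_J^i\mR_i^J+U(N,s,\gamma)\Big],
\qquad \bR_i=\sum_I\mR_i^I ,
\end{equation}
where for each metric
\begin{equation}
\mR_0=\frac{1}{m^2\sqrt\gamma}\Big(\pi^{ij}\pi_{ij}-\frac{\pi^2}{d-1}\Big)
-m^2\sqrt\gamma\,R(\gamma),\qquad
\mR_i=-2\gamma_{ij}\nabla_k\pi^{jk}.
\end{equation}
The relative shifts obey
\begin{equation}\label{shift}
\mR_i^J+\frac{\partial U}{\partial N_J^i}=0,\qquad J<n .
\end{equation}
When $\bR_i=0$, this equation holds for $J=n$ as well. By (\ref{nondeg}),
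equations (\ref{shift}) determine $s$ as an analytic function of the lapses
and of the variables
\begin{equation}
z=\big(\gamma^I_{ij}-\delta_{ij}\,;\ \mR_i^J,\ J<n\big).
\end{equation}
We insert this solution and define
\begin{equation}\label{V}
V(N,z)=\sum_{J<n}s_J^i\mR_i^J+U(N,s,\gamma).
\end{equation}
Because $s$ is a stationary point, $\partial V/\partial\mR_i^J=s_J^i$, and
the derivatives of $V$ with respect to $N_I$ and $\gamma^I_{ij}$ equal those
of $U$.

The lapse equations are $\mR_0^I+\partial V/\partial N_I=0$. If the Hessian
of $V$ in the lapses is nonzero, they fix at least one ratio of lapses, and
a constraint is lost. Since $V$ is homogeneous of degree one in $N$, the
first condition for the absence of ghosts is
\begin{equation}
V(N,z)=\sum_IN_IV_I(z). \tag{A}
\end{equation}
Let $\triangle$ be the Hessian of $U$ with respect to all lapses and shifts.
The Hessian of $V$ is a Schur complement in $\triangle$, so
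$\rank\triangle=d(n-1)+\rank(\partial^2V/\partial N\partial N)$. Hence (A)
is equivalent to
\begin{equation}\label{rankD}
\rank\triangle\leq d(n-1).
\end{equation}
For $n=2$ this is the degenerate case of \cite{Kluson}. When (A) holds,
\begin{equation}\label{H}
H=\int d^dx\Big[\sum_IN_I\mC_I+N_n^i\bR_i\Big],\qquad
\mC_I=\mR_0^I+V_I(z).
\end{equation}
We treat $N_I$ and $N_n^i$ as multipliers, so $\mC_I$ and $\bR_i$ are the
primary constraints.

Condition (A) already fixes the form of $U$ on the diagonal configurations
\begin{equation}
g_I=\diag(-x_{0I}^2,x_{1I}^2,\dots,x_{dI}^2),\qquad x_\mu\in\mathbb R^n .
\end{equation}
These are invariant under rotations by $\pi$ in the coordinate planes, so
$\partial U/\partial N_J^i=0$ on them. They therefore solve (\ref{shift})
with $\mR_i^J=0$, and $U=V$ is linear in $x_0$. Each Taylor term of $U$ is a
Lorentz invariant polynomial. It is thus invariant under the complexified
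Lorentz group, which can permute the diagonal entries of the matrices
$\eta^{-1}h_I$. So $U$ is symmetric in $x_0,\dots,x_d$, and
\begin{equation}\label{beta}
U=\beta(x_0,x_1,\dots,x_d)
\end{equation}
for a symmetric multilinear form $\beta$ on $\mathbb R^n$. With $\delta_I$
the standard basis vectors we define
\begin{equation}
w_{IJ}=\beta(\delta_I,\delta_J,\one,\dots,\one),\qquad v=w\one,\qquad
L=\diag(v)-w .
\end{equation}
At zero shifts and $\gamma^I_{ij}=\delta_{ij}$, for arbitrary lapses,
\begin{equation}\label{zero}
\frac{\partial U}{\partial N_J}=v_J,\qquad
\frac{\partial U}{\partial\gamma^J_{ij}}=\frac12(wN)_J\,\delta^{ij}.
\end{equation}
We differentiate the $i=1$ component of (\ref{ward}) with respect to
$N_K^1$ at such a point. Using also the invariance under a common shift, we
obtain
\[
(LN)_K=-\sum_J(N_J^2-1)\frac{\partial^2U}{\partial N_J^1\partial N_K^1}.
\]
The part linear in $N-\one$ gives
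\begin{equation}\label{LS}
L=2S .
\end{equation}
This relation uses only (\ref{cov}) and (\ref{beta}). It also identifies the
mass matrix: for $\gamma^I=\diag(e^{2q_I},e^{-2q_I},1,\dots)$ the quadratic
Lagrangian is $2\sum_Im_I^2\dot q_I^2-q^TLq$, so the squared masses are the
eigenvalues of $\mathcal M$.

\section{Algebra of Constraints $\mC_I,\bR_i$}\label{s3}

In this section and the next we assume (A). We write $F[f]=\int d^dx\,fF$
for smeared quantities. For each metric the standard brackets are \cite{HKT}
\begin{align}\label{GR}
&\pb{\mR_0[f],\mR_0[f']}=\mR_i[\gamma^{ij}(f\partial_jf'-f'\partial_jf)],
\qquad \pb{\mR_i[\xi^i],\mR_0[f]}=\mR_0[\xi^i\partial_if],\nonumber\\
&\pb{\mR_i[\xi^i],\mR_j[\xi'^j]}=\mR_i\big[[\xi,\xi']^i\big],\qquad
\pb{\gamma_{ij},\mR_0[f]+\mR_k[\xi^k]}=2fK_{ij}+\mathcal L_\xi\gamma_{ij},
\end{align}
where $K_{ij}$ is defined by
$\pi^{ij}=m^2\sqrt\gamma\,(K^{ij}-\gamma^{ij}K^k{}_k)$.

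Let $F$ be a function of the undifferentiated variables
$\gamma^J_{ij},\mR_0^J,\mR_i^J$, and put
\begin{equation}
a_J=\frac{\partial F}{\partial\mR_0^J},\qquad
a_J^i=\frac{\partial F}{\partial\mR_i^J},\qquad
T_J^{ij}=\frac{\partial F}{\partial\gamma^J_{ij}} .
\end{equation}
Primes denote the same quantities for a second function $F'$. The chain
rule and (\ref{GR}) give
\begin{equation}\label{master}
\pb{F[f],F'[f']}=\int d^dx\,\big[ff'E(F,F')
+f\partial_if'A^i(F,F')-f'\partial_if\,A^i(F',F)\big],
\end{equation}
where
\begin{align}
A^i(F,F')&=\sum_J\Big[a_J^ia'_J\mR_0^J
+\big(a_Ja'_J\gamma_J^{ij}+a_J^ia_J'^j\big)\mR_j^J
+2T_J^{ij}\gamma^J_{jk}a_J'^k\Big],\label{Ai}\\
E(F,F')&=\sum_J\Big[\mR_0^Ja_J^i\partial_ia'_J
+\mR_i^J\big(\gamma_J^{ij}a_J\partial_ja'_J+a_J^j\partial_ja_J'^i\big)
\nonumber\\
&\qquad\qquad
+T_J^{ij}\big(2a'_JK^J_{ij}+\mathcal L_{\vec a'_J}\gamma^J_{ij}\big)\Big]
-(F\leftrightarrow F').\label{E}
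\end{align}
At a given point the quantities $\gamma,\partial\gamma,K,\mR_\mu$ and
$\partial\mR_\mu$ can be prescribed independently. Indeed
$\mR_i,\mR_0,\partial\mR_i,\partial\mR_0$ can be adjusted in turn through
$\partial\pi,\partial^2\gamma,\partial^2\pi,\partial^3\gamma$. We write
$\approx$ for equality when $\mC_I$, $\bR_i$ and their spatial derivatives
vanish. These conditions eliminate $\mR_0^I$ and $\mR_i^n$ and leave free
the variables $z$ and
\begin{equation}
p=(K^I_{ij},\ \partial_iz).
\end{equation}

The constraint $\bR_i$ generates diagonal spatial diffeomorphisms, and each
$\mC_I$ is a scalar density. So $\bR_i$ commutes weakly with all primary
constraints.

For the other brackets we take $F=\sum_IN_I\mC_I$ and $F'=\sum_IM_I\mC_I$
with constant vectors $N,M$, and write $A^i(N,M)$ and $E(N,M)$. Then
$a_J=N_J$, while $a_J^i=s_J^i(N)$ and
$T_J^{ij}=\partial V/\partial\gamma^J_{ij}$ are linear in $N$. We use
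(\ref{ward}) to eliminate the last term of (\ref{Ai}), and then
(\ref{shift}). The result is the exact identity
\begin{equation}\label{ANN}
A^i(N,N)=\sum_JN_J\,s_J^i(N)\,\mC_J+N_n^2\,\gamma_n^{ij}\bR_j .
\end{equation}
It is derived for $N$ near $\one$, but both sides are polynomials in $N$, so
it holds for all $N$. It has two consequences.

First, for $N=\delta_n$ we have $s_n^i=0$ and $E(N,N)=0$. Hence, off the
constraint surface as well as on it,
\begin{equation}\label{dirac}
\pb{\mC_n[f],\mC_n[f']}=\bR_i[\gamma_n^{ij}(f\partial_jf'-f'\partial_jf)].
\end{equation}
Moreover $V_n$ does not contain $\pi_n^{ij}$. Thus \emph{the triple
$(\gamma^n_{ij},\mC_n,\bR_i)$ obeys all the relations (\ref{GR}) of a single
metric}. For the Hassan--Rosen theory the constraint algebra was obtained
in \cite{HL}.

Second, $A^i(N,M)\approx-A^i(M,N)$. The last two terms of (\ref{master})
then combine into $\partial_i(ff')A^i(N,M)$, and we obtain
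\begin{equation}\label{CC}
\pb{\mC_I(x),\mC_J(y)}\approx\Omega_{IJ}(x)\,\delta(x-y),\qquad
\sum_{I,J}N_I\Omega_{IJ}M_J\approx E(N,M)-\partial_iA^i(N,M).
\end{equation}
So derivatives of the delta function cancel for every potential that obeys
(A). This extends the bimetric result of \cite{ST2} to any $n$.

The matrix $\Omega$ is antisymmetric. It is linear and homogeneous in $p$,
with coefficients analytic in $z$. If $F=\sum_I\rho_I\mC_I$ and
$F'=\sum_I\rho'_I\mC_I$ up to multiples of $\bR_i$, with field dependent
coefficients, the Leibniz rule gives
\begin{equation}\label{leib}
\pb{F[f],F'[f']}\approx\int d^dx\,ff'\sum_{I,J}\rho_I\Omega_{IJ}\rho'_J .
\end{equation}
Another choice of reference metric changes $\mC_I$ only by multiples of
$\bR_i$, so it does not change $\Omega$.

We will need $\Omega$ explicitly when $\partial_iz=0$. In this case
\begin{equation}\label{OmK}
\Omega_{IJ}=2\frac{\partial V_I}{\partial\gamma^J_{ij}}K^J_{ij}
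-2\frac{\partial V_J}{\partial\gamma^I_{ij}}K^I_{ij}.
\end{equation}
If also $z=0$, then by (\ref{zero})
\begin{equation}\label{Om0}
\Omega_{IJ}=w_{IJ}(\tau_J-\tau_I),\qquad \Omega\one=-L\tau,\qquad
\tau_I=\delta^{ij}K^I_{ij}.
\end{equation}

\section{Time Evolution of the Constraints}\label{s4}

By (\ref{H}) and (\ref{CC}), the constraints $\mC_I$ are preserved when
\begin{equation}\label{cons}
\partial_t\mC_I\approx\sum_J\Omega_{IJ}N_J=0 .
\end{equation}
We put $\chi=\Omega\one$, so that $\sum_I\chi_I=0$. By (\ref{Om0}),
(\ref{LS}) and (\ref{nondeg}), the linear map $p\mapsto\chi$ has rank $n-1$
for all small $z$, even if only the $K^I_{ij}$ are varied. Let $r(z)$ be the
rank of the linear map $p\mapsto\Omega$. This is the number of independent
entries of $\Omega$, and $r\geq n-1$. There are two cases.

\subsection{The case $r>n-1$}

For fixed lapses the map $p\mapsto\Omega N$ has rank at most $n-1$, because
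$N^T\Omega N=0$. Hence there are data with $\Omega N=0$ and $\Omega\neq0$. A
nonzero antisymmetric matrix has rank at least two, so for these data
(\ref{cons}) fixes at least two ratios of lapses. The corresponding
secondary constraints are missing. The second condition for the absence of
ghosts is therefore
\begin{equation}
r(z)=n-1\quad\text{for all small }z. \tag{B}
\end{equation}
For $n=2$ it is automatic, since $\Omega$ has a single entry.

\subsection{The case $r=n-1$}\label{s42}

Now $\Omega$ is determined by $\chi$,
\begin{equation}\label{cchi}
\Omega=c(z)\chi ,
\end{equation}
where the linear map $c(z)$ is analytic in $z$. On the image of $c(z)$ the
map $\Omega\mapsto\Omega N$ is injective for $N=\one$, and hence for all $N$
near $\one$. So (\ref{cons}) is equivalent to the $n-1$ secondary
constraints $\chi=0$, which contain no lapses. We write $\simeq$ for
equality when these are imposed as well. By spatial covariance they commute
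with $\bR_i$ on this surface.

For a vector $f=(f_1,\dots,f_n)$ of test functions let
$\mC[f]=\sum_I\mC_I[f_I]$. The bracket $\pb{\Omega_{IJ}(x),\mC[f]}$ is a
differential operator acting on $f$. We show that its order is zero on the
constraint surface.\footnote{Tilts of the initial surface and the Jacobi
identity are also used in \cite{tilt} to exclude gradients of multipliers,
with applications to $f(Q)$ gravity.} All brackets of primary constraints
vanish there, so
\[
\pb{\pb{\mC[f],\mC[f']},\mC[f'']}\simeq
\int d^dx\sum_{I,J}f_If'_J\pb{\Omega_{IJ}(x),\mC[f'']}.
\]
Suppose that the operator has order $l\geq1$ and principal symbol
$\zeta_{IJK}(q)$. We insert into the Jacobi identity rapidly oscillating
test functions with wave vectors proportional to $q$, $q'$ and $-q-q'$. The
leading term gives
\begin{equation}
\zeta_{IJK}(-q-q')+\zeta_{JKI}(q)+\zeta_{KIJ}(q')=0 .
\end{equation}
If $l\geq2$, one derivative in $q$ and one in $q'$ show that $\zeta=0$. If
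$l=1$, the equation says that $\zeta_{IJK}$ is cyclic, and hence totally
antisymmetric. By (\ref{cchi}) the matrix $\sum_K\zeta_{IJK}N_K$ lies in the
image of $c(z)$, and by antisymmetry it annihilates $N$. It therefore
vanishes for all $N$ near $\one$, so again $\zeta=0$. This contradiction
shows that $l=0$.

The preservation of the secondary constraints is thus an algebraic equation
for the lapses,
\begin{equation}\label{Z}
\partial_t\chi_I\simeq\sum_KZ_{IK}N_K=0,\qquad \sum_IZ_{IK}=0 .
\end{equation}
The matrix $Z$ depends continuously on the canonical variables and finitely
many of their derivatives.

We evaluate $Z$ on a proportional vacuum of constant curvature with
cosmological constant $\Lambda$, taken as the base point. Then
$v_I=2\Lambda m_I^2$. On a time symmetric slice of constant curvature we
have $K^I_{ij}=0$ and $R(\gamma)=2\Lambda$. Since (\ref{Z}) is algebraic, we
may use constant lapses. The flow then leaves $\gamma^I_{ij}$ and $\mR_i^I$
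unchanged to first order, while
\[
-(d-1)m_I^2\,\partial_t\tau_I
=(d-2)\Lambda m_I^2N_I-\frac d2(wN)_I
=-2\Lambda m_I^2N_I+\frac d2(LN)_I .
\]
With (\ref{Om0}) and (\ref{LS}) this gives
\begin{equation}
Z=\frac{2}{d-1}\,S\,(d\,\mathcal M-2\Lambda).
\end{equation}
The matrix $\mathcal M$ is diagonalizable. So $Z$ has rank $n-1$ and kernel
spanned by $\one$, unless a massive graviton has squared mass $2\Lambda/d$.
This exception is the known partially massless value \cite{DW}.

Apart from this exception, $Z$ has rank $n-1$ for all constrained data near
the vacuum. Its kernel is spanned by a vector $N_*$ near $\one$. Equation
(\ref{Z}) fixes the $n-1$ lapse ratios and the algorithm ends. The $D$
constraints $\bR_i$ and $\sum_IN_{*I}\mC_I$ are first class. The constraints
$\mC_I,\chi_I$ with $I<n$ have the bracket matrix
\[
\begin{pmatrix}0&-\hat Z^T\\ \hat Z&\pb{\chi,\chi}\end{pmatrix},
\]
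where $\hat Z$ is $Z$ without its last row and column. The left and right
null vectors of $Z$ have nonzero last components, so $\hat Z$ is invertible.
These $2(n-1)$ constraints are therefore second class. The number of degrees
of freedom is
\begin{equation}\label{dof}
\frac{nD(D-1)}2-D-(n-1)=\frac{D(D-3)}2+(n-1)\frac{(D+1)(D-2)}2 .
\end{equation}
It is that of one massless and $n-1$ massive gravitons, and it equals
$2+5(n-1)$ for $D=4$.

\section{Tree Potentials}\label{s5}

Consider a family of subsets $B\subset\{1,\dots,n\}$ with $|B|\geq2$, called
blocks. We say that it is a tree if the graph on all labels and blocks that
joins each block to its elements is a tree. In that case
\begin{equation}\label{count}
\sum_B(|B|-1)=n-1 .
\end{equation}
A \emph{tree potential}, as considered in \cite{FH2}, is
\begin{equation}\label{tree}
U=\sum_I\lambda_I\sqrt{-g_I}+\sum_BU_B .
\end{equation}
For $B=\{I,J\}$, $U_B$ is the Hassan--Rosen link
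\begin{equation}\label{link}
U_B=\sqrt{-g_I}\sum_{l=0}^D\alpha_l\,\sigma_l\Big(\sqrt{g_I^{-1}g_J}\Big),
\end{equation}
where $\sigma_l$ are the elementary symmetric polynomials. For $|B|\geq3$,
it is the determinant vertex
\begin{equation}\label{det}
U_B=\kappa\det u,\qquad u=\sum_{I\in B}b_Ie_I,\qquad
\kappa\neq0,\quad b_I\neq0,\quad \sum_{I\in B}b_I=1 .
\end{equation}
Each block has its own constants. The vielbeins are close to the identity,
obey $g_I=e_I^T\eta e_I$, and make $\det u$ stationary under separate
Lorentz transformations. The last condition reads
\begin{equation}\label{sym}
u^T\eta\,e_I=e_I^T\eta\,u,\qquad I\in B .
\end{equation}
The sum of these equations with weights $b_I$ is an identity. At linear
order they equate the antisymmetric parts of all the $\eta e_I$. By the
implicit function theorem they determine the $e_I$ up to a common Lorentz
transformation. Hence $U_B$ is an analytic covariant function of the
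metrics.

For two vielbeins, (\ref{sym}) says that $e_I^T\eta e_J$ is symmetric,
whatever the weights. Then $e_I^{-1}e_J=\sqrt{g_I^{-1}g_J}$, so
(\ref{link}) is a linear combination of $D+1$ determinants (\ref{det}) with
different weights and the same vielbeins.

Diagonal vielbeins obey (\ref{sym}), so a determinant has the form
(\ref{beta}) with $\beta=\kappa\prod_\mu(b\cdot x_\mu)$. By (\ref{LS}) its
contribution to $S$ is $S_B=\frac\kappa2(\diag(b)-bb^T)$, which has rank
$|B|-1$. In a tree, the relative shifts within different blocks are
independent, so $\rank S=\sum_B\rank S_B$. Assumption (\ref{nondeg})
therefore only requires $S_B\neq0$ for each link.

\subsection{Condition (A)}

The time column of a vielbein is $e_{I0}=N_I\nu_I+N_I^ie_{Ii}$, where
$\nu_I$ is the unit normal to the spatial columns $e_{Ii}$. Let
$\varpi_A=\kappa\,\partial\det u/\partial u^A{}_0$. By stationarity we may
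differentiate (\ref{det}) at fixed spatial columns, which gives
\begin{equation}\label{grad}
\frac{\partial U_B}{\partial N_I}=b_I\varpi_A\nu_I^A,\qquad
\frac{\partial U_B}{\partial N_I^i}=b_I\varpi_Ae^A_{Ii}.
\end{equation}
The right sides depend only on the spatial columns.

Now vary the time columns at fixed spatial columns. This is a linear
parametrization of all changes of the lapses and shifts in $B$. The $ij$
components of (\ref{sym}) are unaffected. The $0i$ components are linear in
the time columns, and at most $d(|B|-1)$ of them are independent. On the
subspace where they hold, (\ref{grad}) remains valid and is constant. This
subspace therefore lies in the kernel of the Hessian $\triangle_B$ of $U_B$,
and $\rank\triangle_B\leq d(|B|-1)$. For a link the subspace does not depend
on the weights, so the same bound holds. Summing over blocks with
(\ref{count}) gives (\ref{rankD}), and hence (A).

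\subsection{Condition (B)}

Suppose first that $I$ and $K$ lie in no common block. Then some other label
$J$ separates them in the tree. The labels different from $J$ split into
sets $Y\ni I$ and $Y'\ni K$ such that $U$ is a function of $g_J$ and the
metrics in $Y$, plus a function of $g_J$ and the metrics in $Y'$. We take
$g_J$ as the reference metric, so that (\ref{shift}) and (\ref{V}) split in
the same way. Then $\mC_I$ depends only on $\gamma^J_{ij}$ and the canonical
variables of $Y$, and $\mC_K$ only on $\gamma^J_{ij}$ and those of $Y'$.
They commute, so $\Omega_{IK}=0$.

By (\ref{count}) it remains to show that each block contributes at most
$|B|-1$ independent entries to $\Omega$. For a link this is clear.

Let $B$ be a determinant vertex. Deleting it splits the tree into disjoint
branches $Y_J$, one for each $J\in B$. Each branch, with its own blocks and
cosmological terms, is again a tree theory or a single metric. In this
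theory we take $g_J$ as the reference metric. Let $\tC_J$ be its constraint
associated with $N_J$, and let $\tR_i^J=\sum_{K\in Y_J}\mR_i^K$ be its total
momentum. By (\ref{dirac}) the triple $(\gamma^J_{ij},\tC_J,\tR^J_i)$ obeys
(\ref{GR}) exactly. We define
\begin{equation}\label{BKd}
\mG_J=\frac1{b_J^2}\Big(\tC_J^2-\gamma_J^{ij}\tR_i^J\tR_j^J\Big).
\end{equation}

Brown and Kucha\v{r} found, in their study of dust, that this combination
of generators commutes strongly with itself \cite{BK,KR}. This is easy to
check from (\ref{master}), which used only (\ref{GR}). For
$F=\mR_0^2-\mR^j\mR_j$ we have $a=2\mR_0$, $a^i=-2\mR^i$ and
$T^{ij}=\mR^i\mR^j$. Then $E(F,F)=0$ and
\[
A^i(F,F)=-4\mR^i\mR_0^2+4\mR_0^2\mR^i+4\mR^i\mR^j\mR_j-4\mR^i\mR^j\mR_j=0 .
\]
Different branches have no variables in common. Therefore
\begin{equation}\label{GG}
\pb{\mG_I(x),\mG_J(y)}=0\qquad\text{for all }I,J\in B .
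\end{equation}

We now relate $\mG_J$ to the constraints of the full theory on the surface
$\bR_i=0$. For $K\in Y_J$ with $K\neq J$, equation (\ref{shift}) is the same
in the branch and in the full theory. Hence
\begin{equation}
\mC_J=\tC_J+V_J^B,\qquad V_J^B=\frac{\partial U_B}{\partial N_J},
\end{equation}
where the derivative is evaluated on the solution of (\ref{shift}). Next we
sum (\ref{shift}) over all labels in $Y_J$. The blocks inside the branch
drop out, since each is invariant under a common shift. This leaves
$\tR_i^J=-\partial U_B/\partial N_J^i$. Finally, (\ref{grad}) and the
completeness relation
$\eta^{AA'}=-\nu_J^A\nu_J^{A'}+\gamma_J^{ij}e^A_{Ji}e^{A'}_{Jj}$ give
\begin{equation}
\frac1{b_J^2}\Big((V_J^B)^2-\gamma_J^{ij}\tR_i^J\tR_j^J\Big)
=-\eta^{AA'}\varpi_A\varpi_{A'} .
\end{equation}
The right side does not depend on $J$. Subtracting this from (\ref{BKd}), we
find, up to multiples of $\bR_i$,
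\begin{equation}\label{key}
\mG_I-\mG_J=\rho_I\mC_I-\rho_J\mC_J,\qquad
\rho_J=\frac{\tC_J-V_J^B}{b_J^2}\approx-\frac{2V_J^B}{b_J^2}.
\end{equation}
The factors $\rho_J$ are nonzero, because $V_J^B=\kappa b_J$ at the base
point. The boosts and rotations of the vertex have dropped out of the left
side, so we never have to solve for them.

Fix $K\in B$. By (\ref{GG}), $\mG_I-\mG_K$ commutes with $\mG_J-\mG_K$.
Equations (\ref{key}) and (\ref{leib}) turn this into
\begin{equation}
\rho_I\rho_J\Omega_{IJ}=\rho_I\rho_K\Omega_{IK}-\rho_J\rho_K\Omega_{JK},
\qquad I,J\in B .
\end{equation}
All entries of $\Omega$ in the block are thus combinations of the $|B|-1$
entries $\Omega_{IK}$, with coefficients that depend only on $z$. This
proves (B). \emph{Every tree potential that obeys (\ref{nondeg}) is
ghost-free}, and section \ref{s42} gives its constraint structure.

\section{Uniqueness of Tree Potentials}\label{s6}

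Let $U$ now be any potential that obeys (\ref{nondeg}), (A) and (B). We
first show that it agrees with a tree potential on diagonal configurations,
and then that it agrees with it everywhere.

\subsection{Diagonal configurations}

Homogeneous data suffice for the first step, as in the study of pairwise
couplings in \cite{NS}. Let $P(t)=\beta(t,\dots,t)$, and denote its partial
derivatives by subscripts. We define a graph $\Gamma$ on the labels by
joining $I\neq J$ when the polynomial $P_{IJ}$ is not identically zero.
Since $P_{IJ}(\one)=Dd\,w_{IJ}$ and $\rank L=n-1$, this graph is connected.

We take diagonal spatial metrics, $\mR_i^J=0$, $\partial_iz=0$, and diagonal
$K^J_{aa}=x_{aJ}\theta_{aJ}$. Then $V_I=\beta(\delta_I,x_1,\dots,x_d)$, and
(\ref{OmK}) becomes
\begin{equation}
\Omega_{IJ}=\sum_{a=1}^dw^{(a)}_{IJ}(\theta_{aJ}-\theta_{aI}),\qquad
w^{(a)}_{IJ}=\beta(\delta_I,\delta_J,x_1,\dots,\widehat{x_a},\dots,x_d),
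\end{equation}
where the hat marks an omitted argument. We choose $x_1=t+y$ and
$x_2=\dots=x_d=t$. Here $y$ is small, and $t$ is a point near $\one$ with
$P_{IJ}(t)\neq0$ on all edges. On each edge we then have
\begin{equation}\label{ratio}
w^{(1)}_{IJ}=\frac{P_{IJ}(t)}{Dd},\qquad
\frac{w^{(2)}_{IJ}}{w^{(1)}_{IJ}}
=1+\frac1{d-1}\sum_Ky_K\frac{P_{IJK}(t)}{P_{IJ}(t)} .
\end{equation}

Since $\Gamma$ is connected, $\theta_1$ alone produces an
$(n-1)$-dimensional space of matrices $\Omega$. By (B), $\theta_2$ produces
no others. So for every $\theta_2$ there is a $\theta_1$ such that, on all
edges,
\[
\frac{w^{(2)}_{IJ}}{w^{(1)}_{IJ}}(\theta_{2J}-\theta_{2I})
=\theta_{1J}-\theta_{1I}.
\]
The right side sums to zero around any cycle. Taking $\theta_2$ supported on
one vertex of the cycle shows that the ratio in (\ref{ratio}) is the same on
the two edges that meet there. It is therefore constant along the cycle.

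We decompose $\Gamma$ into its blocks in the sense of graph theory, namely
its bridges and its maximal $2$-connected subgraphs. They form a tree in the
sense of section \ref{s5}, and any two edges of one block lie on a common
cycle. By (\ref{ratio}), the polynomials $P_{IJ}$ of one block $B$ have the
same logarithmic derivatives. Hence
\begin{equation}\label{PIJ}
P_{IJ}=c_{IJ}\,\Phi\qquad\text{on the edges of }B,
\end{equation}
with constants $c_{IJ}\neq0$ and a nonzero homogeneous polynomial $\Phi$ of
degree $D-2\geq1$. A label $K\notin B$ cannot be adjacent to both ends of an
edge $IJ$ of $B$. So $P_{IJK}=0$, and $\Phi$ depends only on the variables
of $B$.

Suppose that $|B|\geq3$, and choose $K\in B$ with $\Phi_K\neq0$. For any
edge $IJ$ of $B$ that avoids $K$ we have $P_{IJK}=c_{IJ}\Phi_K\neq0$. Hence
$IK$ and $JK$ are edges too, and
\begin{equation}\label{tri}
c_{IJ}\Phi_K=c_{IK}\Phi_J=c_{JK}\Phi_I .
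\end{equation}
The block stays connected when $K$ is removed, so every other label of $B$
lies on such an edge. Thus $K$ is adjacent to all of them, and all $\Phi_I$
with $I\in B$ are nonzero constant multiples of $\Phi_K$. The argument now
applies to every $K\in B$, so $B$ is a complete graph. The gradient of
$\Phi$ has a fixed direction $b$, so $\Phi\propto(b\cdot t)^{D-2}$ with
$b_I\neq0$ for all $I\in B$. By (\ref{tri}), $c_{IJ}/(b_Ib_J)$ is the same on
all edges. The polynomials (\ref{PIJ}) are therefore the mixed second
derivatives of $P^B=\kappa(b\cdot t)^D$ for some $\kappa\neq0$.

If $B=\{I,J\}$, then (\ref{PIJ}) is the mixed second derivative of a form
$P^B(t_I,t_J)$ of degree $D$. The difference $P-\sum_BP^B$ has no mixed
derivatives, so
\begin{equation}\label{Ptree}
P=\sum_I\lambda_It_I^D+\sum_BP^B .
\end{equation}
If $b\cdot\one$ vanished for a block with $|B|\geq3$, all $w_{IJ}$ on its
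edges would vanish, contrary to $\rank L=n-1$. We may thus normalize
$b\cdot\one=1$. Every form of degree $D$ in two variables arises from a link
(\ref{link}). Hence (\ref{Ptree}) is the polynomial of a tree potential
$U'$. The potentials $U$ and $U'$ have the same $\beta$, and therefore the
same $S$. By section \ref{s5}, $U'$ obeys (A) and (B).

\subsection{General configurations}

Several metrics cannot in general be diagonalized together, so a further
argument is needed. Suppose that $U\neq U'$. Let $W(h_1,\dots,h_n)$ be the
lowest nonzero Taylor term of $U-U'$, and let $k$ be its degree. It is
Lorentz invariant and vanishes on diagonal configurations. The invariants
(\ref{quad}) stay independent on such configurations, so $k\geq3$.

At leading order $h_{I00}=-2(N_I-1)$, $h_{I0i}=N_I^i$ and
$h_{Iij}=\gamma^I_{ij}-\delta_{ij}$. We use these linear relations to regard
$W$ as a polynomial in the lapses, shifts and spatial metrics. Like $U$ and
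$U'$, it is invariant under a common shift.

In both theories the solution of (\ref{shift}) is $s=\hat S^{-1}\mR$ at
first order. Since (\ref{V}) is stationary in $s$, the lowest term of $V-V'$
in the variables $(N-\one,z)$ is $W$ evaluated at $s=\hat S^{-1}\mR$.
Condition (A) for the two theories then gives
\begin{equation}\label{WNN}
\frac{\partial^2W}{\partial N_I\partial N_K}=0,\qquad
V_I-V_I'=\frac{\partial W}{\partial N_I}+O(z^k).
\end{equation}
We define
\begin{equation}
X^i_{IK}=\frac{\partial^2W}{\partial N_I\partial N_K^i},\qquad
\text{so that}\quad\sum_KX^i_{IK}=0 .
\end{equation}
It does not depend on the lapses or on the common shift. We can therefore
regard it as a homogeneous polynomial of degree $k-2$ in $z$.
Differentiating (\ref{WNN}) with respect to $\mR_i^J$ gives, for $J<n$,
\begin{equation}\label{ds}
s_J^i(N)-s_J'^i(N)=\sum_IN_I\sum_{K<n}(\hat S^{-1})_{JK}X^i_{IK}+O(z^{k-1}).
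\end{equation}

We now compare $\Omega$ and $\Omega'$ using (\ref{Ai}), (\ref{E}) and
(\ref{CC}). The differences $V_I-V_I'$ and their first derivatives in $z$
are $O(z^{k-2})$. A term of order $z^{k-3}p$ in $\Omega-\Omega'$ can
therefore come only from a spatial derivative of $s$ or $T$ whose
coefficient is nonzero at $z=0$. Derivatives of $T$ are multiplied by $s$,
which vanishes at $z=0$. By (\ref{zero}) the relevant terms are
\begin{align*}
E(N,M)&\supset\sum_J\big[(wN)_J\,\partial_is_J^i(M)
-(wM)_J\,\partial_is_J^i(N)\big],\\
-\partial_iA^i(N,M)&\supset\sum_J\big[v_JM_J\,\partial_is_J^i(N)
-(wN)_J\,\partial_is_J^i(M)\big].
\end{align*}
Their sum is $\sum_J(LM)_J\,\partial_is_J^i(N)$. For $J<n$ we have
$(LM)_J=2\sum_{K<n}\hat S_{JK}(M_K-M_n)$. With (\ref{ds}) and
$\sum_KX^i_{IK}=0$ we obtain
\begin{equation}\label{dOm}
\Omega_{IK}-\Omega'_{IK}=2\,\partial_iX^i_{IK}+O(z^{k-2}p),\qquad
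\chi-\chi'=O(z^{k-2}p).
\end{equation}

Take any small $z$ and any $\partial_iz$. As noted below (\ref{cons}), we can
choose $K^I_{ij}$ of order $\partial z$ so that $\chi'=0$. Condition (B) for
$U'$ then gives $\Omega'=0$. Condition (B) for $U$, in the form
(\ref{cchi}), gives $\Omega=O(z^{k-2}\partial z)$. By (\ref{dOm}),
$\partial_iX^i_{IK}$ is of this order too. But it is homogeneous of degree
$k-3$ in $z$, so it vanishes. The derivatives $\partial_iz$ are independent,
so each $X^i_{IK}$ is constant. Its degree is $k-2\geq1$, so $X^i_{IK}=0$.
Together with (\ref{WNN}) this gives
\begin{equation}\label{W00}
\frac{\partial^2W}{\partial h_{I00}\,\partial h_{K0\mu}}=0
\qquad\text{for all }I,K,\mu .
\end{equation}

It remains to use Lorentz invariance. Fix labels $I_1,\dots,I_k$. Let
$Q(\phi_1,\dots,\phi_k)$ be the $k$-th derivative of $W$, where the $j$-th
derivative is taken with respect to $h_{I_j}$ in the direction of the
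symmetric matrix $\phi_j$. We write $\xi\omega$ for the symmetrized product
of two covectors. Equation (\ref{W00}) says that
\begin{equation}
Q(\xi\xi,\xi\omega,\phi_3,\dots,\phi_k)=0
\end{equation}
for $\xi=dx^0$ and all $\omega$ and $\phi_j$. By Lorentz invariance and
scaling this holds for an open set of $\xi$, and hence for all $\xi$.
Varying $\xi$ in the direction $\omega$ gives
\[
Q(\xi\xi,\omega\omega,\dots)=-2\,Q(\xi\omega,\xi\omega,\dots).
\]
The right side is symmetric in $\xi$ and $\omega$. The matrices $\xi\xi$
span all symmetric matrices, so $Q$ is symmetric in $\phi_1$ and $\phi_2$.
The same holds for any pair of arguments.

Hence $Q$ is determined by $Q(\phi,\dots,\phi)$, which is a Lorentz
invariant polynomial in a \emph{single} matrix. This polynomial vanishes for
diagonal $\phi$, because $W$ vanishes on diagonal configurations. The Lorentz
orbits of diagonal matrices contain an open set, so it vanishes identically.
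Thus $Q=0$ for all choices of labels, and $W=0$. This is a contradiction,
and by analyticity $U=U'$. \emph{Every ghost-free potential that obeys
(\ref{nondeg}) is a tree potential.}

\section{Conclusion}\label{s7}

We have carried the Hamiltonian analysis of a general potential from two
metrics to any number of them, and we have solved the conditions for the
absence of ghosts. The solutions are exactly the tree potentials
(\ref{tree}). This removes the Hinterbichler--Rosen ansatz from the
uniqueness result of \cite{FH2}, and it shows that the trees which pass the
necessary test of that paper are in fact ghost-free. For a single
determinant vertex it removes the equal boost restriction of \cite{FH1}. The
count (\ref{dof}) holds for all these theories, and the lapse ratios are
fixed by algebraic equations.

For two metrics, condition (B) is automatic. The degenerate case of
\cite{Kluson} therefore occurs, under assumption (\ref{nondeg}), precisely
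for the Hassan--Rosen potentials. The square root example of that paper
carries the measure $(\det g_1\det g_2)^{1/4}$ and is not among them.

The scope of the result is set by its hypotheses. It is local in field space
and concerns the branch that contains a proportional configuration. It
assumes Einstein--Hilbert kinetic terms, no matter and a mass matrix of rank
$n-1$. The classification refers to the standard mechanism (A), (B); we have
not examined whether longer chains of constraints could remove modes in
theories that violate these conditions. We also make no claim about
stability or well-posedness. Natural next problems are the potentials with a
degenerate mass matrix, and the configurations at which the rank of $Z$
drops.

\begin{thebibliography}{99}
\bibitem{ISS} C.~J.~Isham, A.~Salam and J.~Strathdee,
\emph{f-dominance of gravity}, Phys.\ Rev.\ D {\bf 3} (1971) 867.
\bibitem{BD} D.~G.~Boulware and S.~Deser,
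\emph{Can gravitation have a finite range?},
Phys.\ Rev.\ D {\bf 6} (1972) 3368.
\bibitem{dRG} C.~de Rham and G.~Gabadadze,
\emph{Generalization of the Fierz--Pauli action}, arXiv:1007.0443.
\bibitem{dRGT} C.~de Rham, G.~Gabadadze and A.~J.~Tolley,
\emph{Resummation of massive gravity}, arXiv:1011.1232.
\bibitem{HR} S.~F.~Hassan and R.~A.~Rosen,
\emph{Bimetric gravity from ghost-free massive gravity}, arXiv:1109.3515.
\bibitem{HR2} S.~F.~Hassan and R.~A.~Rosen,
\emph{Confirmation of the secondary constraint and absence of ghost in
massive gravity and bimetric gravity}, arXiv:1111.2070.
\bibitem{Kluson} J.~Kluso\v{n},
\emph{Hamiltonian formalism of general bimetric gravity}, arXiv:1303.1652.
\bibitem{ST1} V.~O.~Soloviev and M.~V.~Tchichikina,
\emph{Bigravity in Kucha\v{r}'s Hamiltonian formalism. 1. The general case},
arXiv:1211.6530.
\bibitem{ST2} V.~O.~Soloviev and M.~V.~Tchichikina,
\emph{Bigravity in Kucha\v{r}'s Hamiltonian formalism. 2. The special case},
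arXiv:1302.5096.
\bibitem{HL} S.~F.~Hassan and A.~Lundkvist,
\emph{Analysis of constraints and their algebra in bimetric theory},
arXiv:1802.07267.
\bibitem{CCNP} D.~Comelli, M.~Crisostomi, F.~Nesti and L.~Pilo,
\emph{Degrees of freedom in massive gravity}, arXiv:1204.1027.
\bibitem{CNP} D.~Comelli, F.~Nesti and L.~Pilo,
\emph{Massive gravity: a general analysis}, arXiv:1305.0236.
\bibitem{HiR} K.~Hinterbichler and R.~A.~Rosen,
\emph{Interacting spin-2 fields}, arXiv:1203.5783.
\bibitem{dRT} C.~de Rham and A.~J.~Tolley,
\emph{Vielbein to the rescue?}, arXiv:1505.01450.
\bibitem{NS} K.~Nomura and J.~Soda,
\emph{When is multimetric gravity ghost-free?}, arXiv:1207.3637.
\bibitem{SNF} J.~H.~C.~Scargill, J.~Noller and P.~G.~Ferreira,
\emph{Cycles of interactions in multi-gravity theories}, arXiv:1410.7774.
\bibitem{MS} Z.~Molaee and A.~Shirzad,
\emph{Hamiltonian formalism of the ghost free Tri(-Multi)gravity theory},
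arXiv:1908.05041.
\bibitem{ABM} H.~R.~Afshar, E.~A.~Bergshoeff and W.~Merbis,
\emph{Interacting spin-2 fields in three dimensions}, arXiv:1410.6164.
\bibitem{HSM} S.~F.~Hassan and A.~Schmidt-May,
\emph{Interactions of multiple spin-2 fields beyond pairwise couplings},
arXiv:1804.09723.
\bibitem{FH1} J.~Flinckman and S.~F.~Hassan,
\emph{Existence of ghost-eliminating constraints in multivielbein theory},
arXiv:2510.03014.
\bibitem{FH2} J.~Flinckman and S.~F.~Hassan,
\emph{On the uniqueness of ghost-free multi-gravity -- II: Constraining
antisymmetrised multi spin-2 interactions}, arXiv:2604.07625.
\bibitem{ADM} R.~Arnowitt, S.~Deser and C.~W.~Misner,
\emph{The dynamics of general relativity}, arXiv:gr-qc/0405109.
\bibitem{HKT} S.~A.~Hojman, K.~Kucha\v{r} and C.~Teitelboim,
\emph{Geometrodynamics regained}, Annals Phys.\ {\bf 96} (1976) 88.
\bibitem{tilt} \emph{Tilting initial hypersurfaces and counting degrees of
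freedom in field theory}, arXiv:2612.30620.
\bibitem{DW} S.~Deser and A.~Waldron,
\emph{Partial masslessness of higher spins in (A)dS}, arXiv:hep-th/0103198.
\bibitem{BK} J.~D.~Brown and K.~V.~Kucha\v{r},
\emph{Dust as a standard of space and time in canonical quantum gravity},
arXiv:gr-qc/9409001.
\bibitem{KR} K.~V.~Kucha\v{r} and J.~D.~Romano,
\emph{Gravitational constraints which generate a Lie algebra},
arXiv:gr-qc/9501005.
\end{thebibliography}

\end{document}
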